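\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\usepackage{euscript}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{opq}[thm]{Problem}

\DeclareMathOperator{\dzii}{{\mathsf{Chi}}}
\DeclareMathOperator{\paa}{{\mathsf{par}}}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\nbb}{\mathbb N}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\dz}[1]{{\EuScript D}(#1)}
\newcommand*{\dzi}[1]{\dzii(#1)}
\newcommand*{\pa}[1]{\paa(#1)}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\kk}{\mathcal K}
\newcommand*{\lambdab}{{\boldsymbol\lambda}}
\newcommand*{\slam}{S_{\boldsymbol \lambda}}
\newcommand*{\tcal}{{\mathscr T}}

\begin{document}
\title[Subnormal weighted shifts with a trivial power]{A short construction of subnormal weighted shifts on directed trees with a power of trivial domain}
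\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel that, for each positive integer $n$, every extremal directed tree carries a subnormal weighted shift $S$ with nonzero weights for which $S^n$ is densely defined and $S^{n+1}$ is defined only at $0$. The weights and a normal extension are written down explicitly, by the same formulas for the rooted and the rootless tree. The corresponding result for composition operators follows.
\end{abstract}
\maketitle

\section{Introduction}
The domain of the square of a closed symmetric operator may consist of the zero vector alone. This was discovered by Naimark \cite{nai} in 1940, and the subject was taken up again in 1983 by Chernoff \cite{cher} and Schm\"udgen \cite{Schm}. No such example can be found among the weighted shifts on directed trees introduced in \cite{j-j-s}, because the symmetric ones are bounded (cf.\ \cite[Proposition 3.1]{j-j-s3}). However, Jab{\l}o\'nski, Jung and Stochel \cite{j-j-s4} found hyponormal weighted shifts on directed trees whose squares have trivial domain, and asked for subnormal ones. Budzy\'nski, Dymek, Jab{\l}o\'nski and Stochel \cite{b-d-j-s} then obtained subnormal weighted shifts for which the domain of the $n$th power is dense and that of the $(n+1)$th power is not. Finally, Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel proved that the latter domain can be made trivial, on any directed tree in which each vertex has a countably infinite set of children (cf.\ \cite[Theorem 3.1]{b-j-j-s}).

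The proof in \cite{b-j-j-s}, which is the only one known to us, has several stages. A family of discrete measures with disjoint sets of atoms is built by a double induction. The atoms are redistributed into nested partitions by another induction, which yields a consistent system of probability measures on the rooted tree. The rootless tree requires an additional extension procedure. Subnormality is then deduced from \cite[Theorem 3]{b-d-j-s}, which rests on the theory of conditional expectations and quasinormal extensions of weighted composition operators developed in \cite{b-j-j-sW}. This suggests the following problem.

\begin{opq} \label{Q}
Can the weights of such a shift, together with a normal extension, be written down directly?
\end{opq}

We show that they can (cf.\ Theorem \ref{main} and Section \ref{proofm}). We number the vertices by positive integers and pass one branch of the tree through each vertex $j$, in such a way that the numbers increase along the branch from $j$ onwards. On this branch we place $j$ times the bilateral shift. The orthogonal sum of these operators is the normal extension, and the assertions about domains reduce to $\sum j^{-2}<\infty$ and $\sum 1=\infty$. No criterion for subnormality and no earlier result on weighted shifts is used.

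Several ingredients have predecessors. Placing one point mass on each branch, so that one moment converges like $\sum j^{-2}$ and the next diverges, is the method of \cite[Example 1]{b-d-j-s} for trees with one branching vertex. Taking the squares of the weights to be quotients of moments over nested sets is the method of \cite[Lemma 4.5]{b-j-j-s}, and a divergence to which each child contributes a fixed amount occurs in \cite[Lemma 4.6]{b-j-j-s}. Extending a composition operator by lifting its symbol to a larger space is also a known idea (cf.\ \cite{Lam,b-j-j-sS}). What we add is the choice of branches and masses in \eqref{pi} and \eqref{mr}. It replaces all the inductive constructions and makes the normal extension explicit.

\section{Preliminaries}
The symbols $\zbb$, $\zbb_+$, $\nbb$ and $\cbb$ denote the integers, the nonnegative integers, the positive integers and the complex numbers. If $f$ is any complex function on a countable set $X$, we put
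\[
\|f\|^2=\sum_{x\in X}|f(x)|^2\in[0,\infty],
\]
so that $\ell^2(X)=\{f\colon \|f\|<\infty\}$. We agree that $\infty\cdot 0=0$.

We write $\dz{A}$ for the domain of a linear operator $A$. An operator $N$ in a complex Hilbert space $\kk$ is \emph{normal} if it is closed, densely defined and $N^*N=NN^*$. A densely defined operator $S$ in a complex Hilbert space $\hh$ is \emph{subnormal} if there are a normal operator $N$ in some $\kk$ and a linear isometry $U\colon\hh\to\kk$ such that $Uf\in\dz{N}$ and $NUf=USf$ for all $f\in\dz{S}$.

Only one normal operator will be needed. For $F\colon\nbb\times\zbb\to\cbb$, set
\begin{align*}
(LF)(j,k)=j\,F(j,k-1),\quad (j,k)\in\nbb\times\zbb,
\end{align*}
and let $N$ be the restriction of $L$ to $\{F\in\ell^2(\nbb\times\zbb)\colon \|LF\|<\infty\}$. In other words, $N=\bigoplus_{j=1}^\infty jW$, where $W$ is the unitary bilateral shift on $\ell^2(\zbb)$. Thus $N$ is closed and densely defined, $N^*=\bigoplus_{j=1}^\infty jW^*$ and $N^*N=\bigoplus_{j=1}^\infty j^2I=NN^*$. Hence $N$ is normal.

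A \emph{directed tree} $\tcal=(V,E)$ is a connected directed graph without circuits in which each vertex $v$ is the end of at most one edge. If this edge exists, its beginning is the \emph{parent} $\pa{v}$ of $v$. The set of vertices having a parent is denoted by $V^\circ$. It omits at most one vertex, the \emph{root}. The members of $\dzi{u}=\{v\in V^\circ\colon \pa{v}=u\}$ are the \emph{children} of $u$. Following \cite{b-j-j-s}, we call $\tcal$ \emph{extremal} if all the sets $\dzi{u}$ are countably infinite. In this case $V$ is countably infinite, because $\tcal$ is connected and each vertex has countably many neighbours.

Given \emph{weights} $\lambdab=\{\lambda_v\}_{v\in V^\circ}\subseteq\cbb$ and any function $f\colon V\to\cbb$, put
\begin{align*}
(\varLambda f)(v)=
\begin{cases}
\lambda_v f(\pa{v}) & \text{if } v\in V^\circ,\\
0 & \text{if } v\in V\setminus V^\circ.
\end{cases}
\end{align*}
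The \emph{weighted shift} $\slam$ on $\tcal$ is the restriction of $\varLambda$ to $\{f\in\ell^2(V)\colon \|\varLambda f\|<\infty\}$. By the definition of a product of operators,
\begin{align} \label{dom}
\dz{\slam^r}=\big\{f\colon V\to\cbb \;\big|\; \|\varLambda^i f\|<\infty \text{ for } i=0,\ldots,r\big\},\quad r\in\nbb.
\end{align}

\section{The main theorem}
The following is \cite[Theorem 3.1]{b-j-j-s}. Its proof, which answers Problem \ref{Q}, occupies Section \ref{proofm}.

\begin{thm} \label{main}
Let $n\in\nbb$. On every extremal directed tree $\tcal=(V,E)$, with or without root, there is a subnormal weighted shift $\slam$ with positive weights for which $\dz{\slam^n}$ is dense in $\ell^2(V)$ and $\dz{\slam^{n+1}}=\{0\}$.
\end{thm}

We also recover \cite[Corollary 3.4]{b-j-j-s}. The passage to composition operators is that of \cite[Lemma 4.3.1]{j-j-s2}, and we include it for completeness. If $\mu$ is a measure on a countable set $X$ which gives each point a finite positive mass, then any map $\phi\colon X\to X$ induces the \emph{composition operator} $g\mapsto g\circ\phi$ in $L^2(\mu)$, with domain $\{g\in L^2(\mu)\colon g\circ\phi\in L^2(\mu)\}$.

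\begin{cor} \label{comp}
Let $n\in\nbb$. There are a $\sigma$-finite measure $\mu$ and a subnormal composition operator $C$ in $L^2(\mu)$ for which $\dz{C^n}$ is dense and $\dz{C^{n+1}}=\{0\}$.
\end{cor}

\begin{proof}
Take a rootless extremal directed tree. For instance, let the vertices be the finitely supported sequences $(x_i)_{i\Le l}$ in $\zbb_+$, where $l\in\zbb$, and let $\paa$ delete the last term. The weights constructed for Theorem \ref{main} have the form $\lambda_v=a_v/a_{\pa{v}}$ with $a_v\in(0,\infty)$ (cf.\ \eqref{weights}). Set $\mu(\{v\})=a_v^2$ for $v\in V$. The map $f\mapsto f/a$ is unitary from $\ell^2(V)$ onto $L^2(\mu)$, and $(\varLambda f)/a=(f/a)\circ\paa$ for all $f\colon V\to\cbb$. Hence $\slam$ is unitarily equivalent to the composition operator induced by $\paa$.
\end{proof}

\section{The proof of the main theorem} \label{proofm}
Fix $n\in\nbb$ and an extremal directed tree $\tcal=(V,E)$. After numbering the vertices in any way, we may assume that $V=\nbb$. Each vertex $u$ has infinitely many children, so it has a child $c(u)$ with $c(u)>u$. To accommodate a possible root, extend $\paa$ to a map $p\colon\zbb_+\to\zbb_+$ by setting $p=0$ outside $V^\circ$. Writing $c^k$ and $p^k$ for the iterates of $c$ and $p$, define $\pi\colon\nbb\times\zbb\to\zbb_+$ by
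\begin{align} \label{pi}
\pi(j,k)=
\begin{cases}
c^{k}(j) & \text{if } k\Ge 0,\\
p^{|k|}(j) & \text{if } k<0.
\end{cases}
\end{align}
Thus $\pi(j,\cdot)$ runs along a branch of $\tcal$ and passes through $j$ at $k=0$. Since $p(c(u))=u$ for $u\in V$, we have
\begin{align} \label{step}
p(\pi(j,k))=\pi(j,k-1),\quad (j,k)\in\nbb\times\zbb.
\end{align}
Set
\begin{align} \label{mr}
m_r(u)=\sum_{(j,k)\colon \pi(j,k)=u} j^{2(k+r-n)},\quad u\in V,\ r\in\zbb_+.
\end{align}

\begin{lem} \label{key}
For every $u\in V$,
\[
0<m_0(u)\Le m_1(u)\Le\ldots\Le m_n(u)<\infty \quad\text{and}\quad m_{n+1}(u)=\infty.
\]
\end{lem}

\begin{proof}
The sum in \eqref{mr} is nonempty because $\pi(u,0)=u$. Its terms are positive and nondecreasing in $r$.

The terms of $m_n(u)$ are $j^{2k}$. Only finitely many of them have $k\Ge0$, since then $u=c^k(j)\Ge j+k$. As $\tcal$ has no circuits, for each $j$ there is at most one $k<0$ with $\pi(j,k)=u$. So the remaining terms add up to at most $\sum_{j=1}^\infty j^{-2}$, and $m_n(u)<\infty$.

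For each of the infinitely many children $j$ of $u$ we have $\pi(j,-1)=u$, and the pair $(j,-1)$ contributes $1$ to $m_{n+1}(u)$. Hence $m_{n+1}(u)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{key}, we can define positive weights by
\begin{align} \label{weights}
\lambda_v=\frac{a_v}{a_{\pa{v}}},\quad v\in V^\circ,\qquad\text{where } a_u=\sqrt{m_0(u)},\quad u\in V.
\end{align}
Let $f\colon V\to\cbb$ be arbitrary. Put $\hat f(u)=f(u)/a_u$ for $u\in V$ and $\hat f(0)=0$. Then $\widehat{\varLambda f}=\hat f\circ p$; this follows from \eqref{weights} on $V^\circ$, and both sides vanish elsewhere. Define
\begin{align*}
(Uf)(j,k)=j^{k-n}\hat f(\pi(j,k)),\quad (j,k)\in\nbb\times\zbb.
\end{align*}
By \eqref{step}, $(U\varLambda f)(j,k)=j^{k-n}\hat f(\pi(j,k-1))=j\,(Uf)(j,k-1)$, that is,
\begin{align} \label{inter}
U\varLambda f=LUf.
\end{align}
Shifting the index $k$ and then grouping the terms according to the value of $\pi$, we get
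\begin{align*}
\|L^rUf\|^2=\sum_{(j,k)\in\nbb\times\zbb}j^{2r}|(Uf)(j,k)|^2=\sum_{u\in V}\frac{m_r(u)}{m_0(u)}\,|f(u)|^2,\quad r\in\zbb_+.
\end{align*}
The case $r=0$ says that $\|Uf\|=\|f\|$ for every $f$, square summable or not. Hence $\|\varLambda^rf\|=\|U\varLambda^rf\|=\|L^rUf\|$ by \eqref{inter}, and so
\begin{align} \label{norm}
\|\varLambda^rf\|^2=\sum_{u\in V}\frac{m_r(u)}{m_0(u)}\,|f(u)|^2,\quad r\in\zbb_+.
\end{align}

By Lemma \ref{key}, the sum in \eqref{norm} is finite if $r\Le n$ and $f$ has finite support, and it is infinite if $r=n+1$ and $f\neq0$. In view of \eqref{dom}, $\slam^n$ is densely defined and $\dz{\slam^{n+1}}=\{0\}$. In particular, $\slam$ is densely defined.

Finally, $U$ maps $\ell^2(V)$ linearly and isometrically into $\ell^2(\nbb\times\zbb)$. If $f\in\dz{\slam}$, then $LUf=U\slam f$ is square summable, so $Uf\in\dz{N}$ and $NUf=U\slam f$. Since $N$ is normal, $\slam$ is subnormal.
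\end{proof}

\begin{rem}
It is noted in \cite[Section 3]{b-j-j-s} that an operator as in Theorem \ref{main} is injective and has closed powers. For the shift above this can be read off from \eqref{norm}, which gives $\|f\|\Le\|\varLambda f\|\Le\|\varLambda^2f\|\Le\ldots$ for all $f$. Indeed, it follows that $\slam$ is injective and that $\dz{\slam^r}=\{f\colon\|\varLambda^rf\|<\infty\}$. As $\varLambda^r$ preserves pointwise convergence, $\slam^r$ is closed.
\end{rem}

\end{document}
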